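\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Homeop}{\operatorname{Homeo}_+}
\newcommand{\PSL}{\operatorname{PSL}_2}
\newcommand{\Stab}{\operatorname{Stab}_G}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\pb}{\overline{p}}
\newcommand{\qb}{\overline{q}}

\title[A short proof of ping-pong for hyperbolic-like actions]
{A short proof of the ping-pong theorem for hyperbolic-like actions with non-simple points}
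\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a group of circle homeomorphisms whose non-trivial elements all have
north--south dynamics. Kim and Triestino proved that two distinct non-cyclic
point stabilizers in such a group admit a ping-pong partition, and they
described its possible shapes. We give a short proof of their theorem, in both
the linked and the unlinked case. The only outside result it uses is H\"older's
theorem on Archimedean ordered groups.
\end{abstract}

\maketitle

\section{Introduction}

An orientation-preserving homeomorphism of the circle is called
\emph{hyperbolic-like} when its fixed set consists of one attracting point and
one repelling point. A non-trivial group $G\le\Homeop(S^1)$ is given the same
name when all its elements other than the identity are of this kind.

Purely hyperbolic Fuchsian groups are the classical examples. Kova\v{c}evi\'c
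\cite{Kov2} discovered that a group need not be conjugate into $\PSL(\RR)$ even
if each of its elements is, and Carnevale \cite{Car} developed her construction
into a general amalgamation procedure for circle actions. A conjecture of
Bonatti, recorded in \cite[Section~1]{KT}, predicts a splitting over an abelian
subgroup for every minimal group which has at most two fixed points per
non-trivial element and is not semi-conjugate into $\PSL(\RR)$.

Kim and Triestino \cite{KT} supported this conjecture by showing that two
distinct non-cyclic point stabilizers $H$ and $K$ in a hyperbolic-like group
always have a \emph{proper ping-pong partition}. This means a pair $(U_H,U_K)$
of disjoint non-empty open sets, each a finite union of intervals, such that
\[
h(U_K)\subset U_H\ \text{ for all } h\in H\setminus\{\id\},\qquad
k(U_H)\subset U_K\ \text{ for all } k\in K\setminus\{\id\}.
\]
They also determined the shape of the partition; see Theorems~\ref{Thm:linked}
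and~\ref{Thm:unlinked} below. By the ping-pong lemma \cite[Section~VII.A]{Mas},
infinite groups with such a partition generate their free product. Commuting
non-trivial elements of $G$ have the same fixed points, so one obtains the
following.

\begin{cor}[Kim--Triestino]
A hyperbolic-like group without a global fixed point which is generated by two
non-cyclic abelian subgroups is their free product.
\end{cor}

The proof in \cite{KT} starts from a discreteness theorem of Bonatti, Carnevale
and Triestino \cite{BCT}. It classifies the positions of the fixed points of
products (fourteen configurations) and of commutators (five configurations), and
then examines how the wandering intervals of the two stabilizers can overlap.
The purpose of this note is to prove the same theorems directly, without any of
these three steps.

\section{Statement of the main results}

\subsection{Basic notation}

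Throughout, $G$ is a hyperbolic-like group, and we often write $gx$ for $g(x)$.
We denote by $(x,y)$ and $[x,y]$ the open and closed arcs running
counterclockwise from $x$ to $y$. For points of the circle, $x_1<\dots<x_n$
means that they are distinct and in counterclockwise cyclic order.

We keep the terminology of \cite{KT}. A point $p$ is \emph{non-simple} if
$\Stab(p)$ is neither trivial nor infinite cyclic. This stabilizer then fixes
exactly one other point $\pb$, the \emph{companion} of $p$
(Lemma~\ref{Lem:holder}). The point $\pb$ is non-simple, with the same
stabilizer, and $\overline{gp}=g\pb$ for $g\in G$. The \emph{sides} of $p$ are
$R(p)=(p,\pb)$ and $L(p)=(\pb,p)$. Two non-simple points $p$ and
$q\notin\{p,\pb\}$ are \emph{linked} if $q$ and $\qb$ lie on different sides of
$p$, and \emph{unlinked} if they lie on the same side. We always write
\[
H=\Stab(p),\qquad K=\Stab(q).
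\]

\subsection{Results}

\begin{thmA}[linked case]\label{Thm:linked}
Let $p$ and $q$ be linked non-simple points. Then the points
$\alpha\in\{p,\pb,q,\qb\}$ lie in pairwise disjoint open intervals $J_\alpha$
for which $(J_p\cup J_{\pb},\,J_q\cup J_{\qb})$ is a proper ping-pong partition
for $H$ and $K$.
\end{thmA}

\begin{thmA}[unlinked case]\label{Thm:unlinked}
Let $p$ and $q$ be unlinked non-simple points. Then exactly one of the following
holds.
\begin{enumerate}
\item \emph{(geometric case)} There is a proper ping-pong partition $(U_p,U_q)$
for $H$ and $K$ made of two open intervals $U_p\supset\{p,\pb\}$ and
$U_q\supset\{q,\qb\}$.
\item \emph{(non-geometric case 1)} Some point of the $H$-orbit of $q$ is linked
with $q$, and there is a proper ping-pong partition
$(U\cup V,\,J_q\cup J_{\qb})$ for $H$ and $K$ made of four disjoint non-empty
open intervals, with $U\supset\{p,\pb\}$, $J_q\ni q$ and $J_{\qb}\ni\qb$.
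\item \emph{(non-geometric case 2)} Statement \emph{(2)} holds with the roles of
$(p,H)$ and $(q,K)$ exchanged.
\end{enumerate}
If $q$ or $\qb$ belongs to the $G$-orbit of $p$, then \emph{(1)} holds.
\end{thmA}

These are Theorems A and B of \cite{KT}. We have added the condition on the
orbit of $q$ in (2), which makes the three cases mutually exclusive. We do not
address the question, raised in \cite{KT}, of whether the non-geometric cases
occur.

\subsection{Overall strategy}

On each side of $p$, the group $H$ is semi-conjugate to a dense group of
translations. We call the level sets of the semi-conjugacy the \emph{fibers} of
$p$. The proof rests on a statement about a single non-simple point
(Proposition~\ref{Prop:side}): if an element of $G$ sends a closed side of $p$
off $\{p,\pb\}$, then it sends it into one fiber. Applied to the elements of
$K$, this gives Theorem~\ref{Thm:linked} in a few lines. It also gives the last
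sentence of Theorem~\ref{Thm:unlinked}. For the rest of that theorem, we prove
an identity between the coordinates of four points (Lemma~\ref{Lem:identity}).
Along $H$, its two sides vary monotonically in opposite directions. They are
therefore constant, and this singles out the intervals of the partition.

Two ideas are taken from \cite{KT}. The first is to show that the displacement
of an element, measured through the semi-conjugacy, is monotone, and to rule out
intervals of constancy by means of a commutator. This appears in
\cite[Section~5]{KT}, on an interval where the wandering intervals of $H$ and
$K$ are already known to coincide. Lemma~\ref{Lem:commutator} shows that the
argument needs no such information, and no second stabilizer. This lets us begin
with Proposition~\ref{Prop:side}, whose content is obtained in \cite{KT} only at
the end, as part of the result on points in the same orbit. The second idea,
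from \cite[Section~6]{KT}, is to study unlinked points by applying the linked
case to $q$ and $hq$, for $h\in H$.

\section{Basic dynamics at a non-simple point}

Let $\gamma\in G$ and let $I\subsetneq S^1$ be a closed interval. We use two
immediate consequences of north--south dynamics.
\begin{itemize}
\item[(a)] If $\gamma I\subset\Int I$, then $\gamma$ has exactly one fixed point
in $I$, and it is attracting. Indeed, $\gamma$ has a fixed point in $I$ and
another outside $I$, and it moves both endpoints of $I$ inwards.
\item[(b)] If $\gamma I\cap I=\varnothing$, then
$\gamma I\cap\gamma^{-1}I=\varnothing$. Indeed, $I$ lies in a component of
$S^1\setminus\Fix(\gamma)$, where $\gamma$ is conjugate to a translation.
\end{itemize}

\subsection{Coordinates and fibers}

H\"older's theorem \cite{Hol} states that a group with a bi-invariant total
order which is Archimedean (for $h>\id$ and any $g$, some power of $h$ exceeds
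$g$) has an order-preserving embedding into $(\RR,+)$. The next lemma is a
classical consequence, contained in work of Solodov and Kova\v{c}evi\'c; see
\cite[Theorems~6.10 and~6.12]{Ghy} and \cite{Kov1}. We recall the standard
argument.

\begin{lem}\label{Lem:holder}
Let $p$ be non-simple. Then all non-trivial elements of $H$ have the same second
fixed point $\pb$. Order each side of $p$ linearly from $p$ towards $\pb$, and
denote this order by $\prec$. There are an injective homomorphism
$\theta_p\colon H\to\RR$ with dense image, and a continuous function
$m_p\colon S^1\setminus\{p,\pb\}\to\RR$, non-decreasing and surjective on each
side, such that
\[
m_p(hx)=m_p(x)+\theta_p(h)\qquad\text{for all }h\in H,\ x\notin\{p,\pb\}.
\]
\end{lem}

\begin{proof}
Call $h\in H\setminus\{\id\}$ \emph{positive} if $p$ is its repelling point.
Exactly one of $h^{\pm1}$ is positive, and positivity is stable under products
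and conjugation in $H$. This defines a bi-invariant total order on $H$. Given
$g\in H$ and a positive $h$, choose a closed interval $I\not\ni p$ such that the
attracting point of $h$ is interior to $gI$. For large $n$ we have
$g^{-1}h^nI\subset\Int I$, so $g^{-1}h^n$ is positive by (a). The order is thus
Archimedean, and H\"older's theorem provides $\theta_p$. Its image is dense
because $H$ is not cyclic. As $H$ is abelian, its non-trivial elements have the
same fixed points.

On each side, pick a point $x_0$ and set
$m_p(x)=\sup\{\theta_p(h):hx_0\preceq x\}$. This function is finite,
non-decreasing and equivariant. Its image is dense, so it is continuous and
surjective.
\end{proof}

We write $H_+$ for the set of $h\in H$ with $\theta_p(h)>0$. These elements move
$R(p)$ counterclockwise and $L(p)$ clockwise. The set $K_+$ is defined in the
same way from $q$. When $p$ is replaced by $\pb$, we change the signs of
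$\theta_p$ and $m_p$.

A \emph{fiber} of $p$ is a level set of the restriction of $m_p$ to one side,
and $F_p(x)$ is the fiber containing $x$. It is a compact interval, possibly a
point. (The interiors of the non-degenerate fibers are the \emph{gaps} of
\cite{KT}.) For a closed interval $I$ contained in a side,
\begin{equation}\label{Eqn:fiber}
I\text{ lies in a fiber of }p
\quad\Longleftrightarrow\quad
hI\cap I=\varnothing\text{ for all }h\in H_+.
\end{equation}
Indeed, if $m_p(I)$ has length $\ell>0$, then any $h$ with $0<\theta_p(h)<\ell$
sends the first endpoint of $I$ into $I$; the other direction is clear. Hence
the fibers depend only on $H$. In particular $F_{\pb}=F_p$, and
$gF_p(x)=F_{gp}(gx)$ for $g\in G$.

\subsection{A ping-pong criterion}

All our partitions come from the following observation.

\begin{lem}\label{Lem:criterion}
Let $p$ and $q\notin\{p,\pb\}$ be non-simple. Let $Y$ be a fiber of $q$, or the
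union of two fibers on different sides of $q$. Suppose that $Y\cup hY=S^1$ for
all $h\in H_+$. Then $(\Int Y,\,S^1\setminus Y)$ is a proper ping-pong partition
for $H$ and $K$, with $p,\pb\in\Int Y$ and $q,\qb\in S^1\setminus Y$.
\end{lem}

\begin{proof}
The set $W=S^1\setminus Y$ is a union of at most two open intervals, and it
contains $q$ and $\qb$. For $k\in K\setminus\{\id\}$ we have $kY\subset W$,
since $k$ preserves each side of $q$ and moves every fiber off itself. The
hypothesis says that $hW\cap W=\varnothing$ for $h\in H_+$, hence for all
$h\in H\setminus\{\id\}$. As $hW$ is open, it lies in $\Int Y$. Finally, if $p$
or $\pb$ were in the closure of $W$, then $W$ would contain an open interval
ending at that point, and such an interval meets its image under $h$.
\end{proof}

\section{Images of the sides of a non-simple point}

In this section $p$ is non-simple, $S$ is one of its sides, and $S'$ is the
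other. We write $m=m_p$ and $\theta=\theta_p$.

\begin{prop}\label{Prop:side}
Let $g\in G$. If $g\overline S$ contains neither $p$ nor $\pb$, then it lies in
a fiber of $p$.
\end{prop}

The main case relies on the following restriction on fixed points of
commutators.

\begin{lem}\label{Lem:commutator}
If $g\in G$ satisfies $g\overline S\subset S$, then $ghz\ne hgz$ for all
$z\in S$ and $h\in H_+$.
\end{lem}

\begin{proof}
We first show that $\varphi(x)=m(gx)-m(x)$ is non-increasing on $S$. Let
$x\prec y$, and take any $k\in H$ with $\theta(k)>\varphi(x)$. Then
$m(k^{-1}gx)<m(x)$, so $k^{-1}gx\prec x$. By (a), the element $k^{-1}g$ has a
single fixed point in $S$, which is attracting. The point $x$ comes after it,
hence so does $y$. Thus $k^{-1}gy\prec y$, which gives $\varphi(y)\le\theta(k)$.
As $\theta(H)$ is dense, $\varphi(y)\le\varphi(x)$.

Now suppose that $ghz=hgz$. Then $\varphi(hz)=\varphi(z)$, so $\varphi$ is equal
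to a constant $c$ between $z$ and $hz$. Put $a=m(z)$, and let $S_t\subset S$ be
the fiber on which $m=t$. The map $g$ sends the segment of $S$ between $z$ and
$hz$ onto the segment between $gz$ and $ghz$, and it adds $c$ to the value of
$m$. Therefore
\[
gS_t=S_{t+c}\qquad\text{for }a<t<a+\theta(h).
\]
Choose $k\in H$ with $0<\theta(k)<\theta(h)$. For $a<t<a+\theta(h)-\theta(k)$,
both $gk$ and $kg$ send $S_t$ onto $S_{t+c+\theta(k)}$, so they agree at the
first point of $S_t$. Two elements of $G$ that agree at infinitely many points
are equal. Hence $g$ commutes with $k$ and preserves $\Fix(k)=\{p,\pb\}$,
contrary to $g\overline S\subset S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:side}]
The interval $I=g\overline S$ is contained in $S'$ or in $S$.

Suppose that $I\subset S'$. For every $h\in H$, the element $hg$ moves
$\overline S$ off itself. By (b), $hI$ is disjoint from
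$(hg)^{-1}\overline S=g^{-1}\overline S$. So the $H$-orbit of the point
$g^{-1}p\in S'$ avoids $I$. The values of $m$ on this orbit are dense in $\RR$,
and therefore $m$ is constant on $I$.

Suppose that $I\subset S$, so that also $g^{-1}\overline{S'}\subset S'$.
Exchanging $p$ and $\pb$ if necessary, we assume $S=R(p)$. Let $h\in H_+$. Like
every element of $G$, the commutator $(hg)^{-1}gh$ has a fixed point $z$:
\[
ghz=hgz.
\]
This equation shows that $h$ fixes $z$ if and only if it fixes $gz$. Since
$gp,g\pb\in S$, it fixes neither. Lemma~\ref{Lem:commutator} gives $z\notin S$.
The same lemma for $g^{-1}$ and $S'$, at the point $gz$, gives $gz\notin S'$.
Thus $z\in S'$ and $gz\in S$.

As $h$ moves $S'$ clockwise, the arc $(z,hz)$ contains $\overline S$. Applying
$g$, we get $I\subset(gz,hgz)$. The latter is a subinterval of $S$ which is
disjoint from its image under $h$. So $hI\cap I=\varnothing$ for all $h\in H_+$,
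and we conclude by \eqref{Eqn:fiber}.
\end{proof}

\section{Ping-pong in the linked case}

\begin{prop}\label{Prop:cover}
Let $p$ and $q$ be linked non-simple points. Then the four fibers $F_p(q)$,
$F_p(\qb)$, $F_q(p)$ and $F_q(\pb)$ cover the circle, and each of the first two
meets each of the last two.
\end{prop}

\begin{proof}
The points $p,q,\pb,\qb$ cut the circle into four closed arcs. Let $T$ be the
one with endpoints $p$ and $q$. We show that $T\subset F_p(q)\cup F_q(p)$. The
two fibers then meet, because $T$ is connected. The other three arcs are handled
by replacing $p$ or $q$ with its companion.

Let $x\in T\setminus F_q(p)$, with $x\neq q$. Then $m_q(x)<m_q(p)$, and we can
choose $k\in K$ with $m_q(x)-m_q(p)<\theta_q(k)<0$. In $T$, the point $kp$ lies
between $p$ and $x$. Let $S$ be the side of $p$ containing $q$. The attracting
point $q$ of $k$ is in $S$, while the repelling point $\qb$ is outside
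$\overline S$. Hence $k\overline S\subset S$, and by Proposition~\ref{Prop:side}
this interval lies in a fiber of $p$. It contains $kp$ and $q$, and therefore
$x$. So $x\in F_p(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:linked}]
Put $X=F_p(q)\cup F_p(\qb)$ and $Y=F_q(p)\cup F_q(\pb)$. By
Proposition~\ref{Prop:cover}, $S^1\setminus Y\subset X$. For $h\in H_+$ we have
$hX\cap X=\varnothing$, and hence $Y\cup hY=S^1$. Apply
Lemma~\ref{Lem:criterion}, taking for $J_p$ and $J_{\pb}$ the interiors of
$F_q(p)$ and $F_q(\pb)$, and for $J_q$ and $J_{\qb}$ the two components of
$S^1\setminus Y$.
\end{proof}

\section{Ping-pong in the unlinked case}

\subsection{A four-point identity}

We begin with a consequence of the linked case.

\begin{lem}\label{Lem:identity}
Let $q$ be non-simple, and let $g\in G$ satisfy $\qb<g\qb<q<gq$. Then
\begin{equation}\label{Eqn:identity}
m_q(gq)+m_q(g^{-1}q)=m_q(g\qb)+m_q(g^{-1}\qb).
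\end{equation}
\end{lem}

\begin{proof}
The points $gq$ and $g^{-1}\qb$ are in $R(q)$, while $g\qb$ and $g^{-1}q$ are in
$L(q)$. We must show that the numbers
\[
\rho(g)=m_q(gq)-m_q(g^{-1}\qb)\quad\text{and}\quad
\lambda(g)=m_q(g\qb)-m_q(g^{-1}q)
\]
are equal.

\begin{claim}
In $R(q)$, the element $g$ has no fixed point if $\rho(g)>0$, and two if
$\rho(g)<0$. In $L(q)$, it has no fixed point if $\lambda(g)<0$, and two if
$\lambda(g)>0$.
\end{claim}

\begin{proof}[Proof of the claim]
Exchanging $q$ and $\qb$ preserves the hypothesis on $g$ and turns $\rho$ into
$-\lambda$, so it suffices to treat $R(q)$. Let
$D=R(q)\cap g^{-1}R(q)=(q,g^{-1}\qb)$. A fixed point $x\in R(q)$ belongs to both
$D$ and $gD=(gq,\qb)$. Then $gq\prec x\prec g^{-1}\qb$, which forces
$\rho(g)\le0$.

Suppose that $\rho(g)<0$. The points $q$ and $gq$ are linked, so by
Proposition~\ref{Prop:cover} the fiber $F_q(gq)$ meets
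$F_{gq}(\qb)=gF_q(g^{-1}\qb)$. Take $z\in F_q(g^{-1}\qb)$ with $gz\in F_q(gq)$.
Then $z\in D$ and $m_q(gz)-m_q(z)=\rho(g)<0$, so $gz\prec z$. On the other hand,
$g$ moves both endpoints of $D$ forward in $[q,\qb]$. It therefore has a fixed
point in $D$ on each side of $z$.
\end{proof}

For $k\in K$, the element $kg$ also satisfies the hypothesis of the lemma, and
\[
\rho(kg)=\rho(g)+\theta_q(k),\qquad \lambda(kg)=\lambda(g)+\theta_q(k).
\]
If $\rho(g)\ne\lambda(g)$, we can choose $k$ so that these two numbers have
strictly opposite signs. Since $kg$ fixes neither $q$ nor $\qb$, the claim then
gives it either no fixed point or four fixed points. Both are impossible.
\end{proof}

\subsection{Short and long elements}

From now on, $p$ and $q$ are unlinked non-simple points.
Theorem~\ref{Thm:unlinked} is unchanged when either point is replaced by its
companion, so we may assume
\[
p<\qb<q<\pb.
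\]
This configuration is symmetric in $p$ and $q$. An element $h\in H_+$ moves
$[\qb,q]$ counterclockwise inside $R(p)$. It cannot send $\qb$ to $q$, for
otherwise it would preserve $\{q,\qb\}$ and $h^2$ would have four fixed points.
There are thus two possibilities:
\begin{itemize}
\item $h$ is \emph{short}: $\qb<h\qb<q<hq<\pb$, and $h^{\pm1}q$ are linked with
$q$;
\item $h$ is \emph{long}: $h[\qb,q]\cap[\qb,q]=\varnothing$, and $h^{\pm1}q$ are
unlinked with $q$.
\end{itemize}
Short and long elements of $K_+$ are defined symmetrically. By
\eqref{Eqn:fiber}, all elements of $K_+$ are long if and only if $[\pb,p]$ lies
in a fiber of $q$.

\begin{lem}\label{Lem:long}
Suppose that $[\pb,p]$ lies in a fiber $A$ of $q$. Then $A\cup hA=S^1$ for every
long $h\in H_+$.
\end{lem}

\begin{proof}
Let $k\in K_+$, let $z$ be a fixed point of $kh$, and put $w=hz$, so that
$kw=z$. We have $z\neq w$, because $h$ and $k$ have no common fixed point. Hence
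$z$ and $w$ avoid $p,\pb,q,\qb$, and they lie on the same side of $p$ and on the
same side of $q$. They are not in $L(q)$, as $h$ is long, and they are not in
$L(p)$, as $kA\cap A=\varnothing$. So both are in
$R(p)\cap R(q)=(p,\qb)\cup(q,\pb)$. Now $z$ precedes $w$ in $R(p)$, whereas $w$
precedes $z$ in $R(q)$. This is only possible if $z\in(p,\qb)$ and
$w\in(q,\pb)$. Consequently
\[
m_q(w)\le m_q(\pb)=m_q(p)\le m_q(z)=m_q(w)+\theta_q(k).
\]
Let $\theta_q(k)$ tend to $0$. Then $m_q(z)$ and $m_q(w)$ tend to $m_q(p)$, so
any limit point $z_0$ of the points $z$ satisfies $z_0\in A\cap[p,\qb]$ and
$hz_0\in A\cap[q,\pb]$. Thus $A$ contains $[hz_0,\pb]$ and $[\pb,z_0]$. It
follows that $hA$ contains $[\pb,hz_0]$, and $A\cup hA=S^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:unlinked}]
Suppose first that all elements of $H_+$ and $K_+$ are long. Then $[\pb,p]$ lies
in a fiber $A$ of $q$. Lemmas~\ref{Lem:long} and~\ref{Lem:criterion} give (1),
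with $U_p=\Int A$ and $U_q=S^1\setminus A$.

Suppose next that $H_+$ contains a short element. Every short $h\in H_+$
satisfies \eqref{Eqn:identity}. As $\theta_p(h)$ increases among short elements,
the points $h^{\pm1}q$ move away from $q$ along the two sides of $q$, and the
points $h^{\pm1}\qb$ move away from $\qb$. So the two terms on the left of
\eqref{Eqn:identity} are non-decreasing, and the two terms on the right are
non-increasing. Hence each of the four terms is independent of the short
element $h$.

By density, there is a short $h_0\in H_+$ whose square is also short. Then
\[
\qb<h_0\qb<h_0^{-1}q<q<h_0q<\pb<p<h_0^{-1}\qb,
\]
which gives $m_q(h_0^{-1}q)\le m_q(h_0\qb)$ and
$m_q(h_0q)\le m_q(h_0^{-1}\qb)$. By \eqref{Eqn:identity}, both are equalities.
We have thus found fibers $A\subset R(q)$ and $C\subset L(q)$ of $q$ such that
\[
hq,\ h^{-1}\qb\in A\quad\text{and}\quad h\qb,\ h^{-1}q\in C
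\qquad\text{for every short }h\in H_+.
\]
In particular $[\pb,p]\subset A$.

Put $Y=A\cup C$, and let $h\in H_+$. If $h$ is long, then $Y\cup hY=S^1$ by
Lemma~\ref{Lem:long}. If $h$ is short, the same holds by
Proposition~\ref{Prop:cover} for the linked points $q$ and $hq$, whose four
fibers are
\[
F_q(hq)=A,\qquad F_q(h\qb)=C,\qquad F_{hq}(q)=hC,\qquad F_{hq}(\qb)=hA.
\]
Lemma~\ref{Lem:criterion} now gives (2), with $U=\Int A$, $V=\Int C$, and
$J_q,J_{\qb}$ the components of $S^1\setminus Y$. The interval $V$ is non-empty,
because $h_0\qb\in h_0(S^1\setminus Y)\subset\Int Y$ and $h_0\qb\in C$.
Symmetrically, if $K_+$ contains a short element, then (3) holds.

The three cases exclude each other. If (2) holds, then $H_+$ contains a short
element. We have just seen that $[\pb,p]$ then lies in a fiber of $q$, so $K_+$
contains no short element and (3) fails. If (1) holds, then $U_q\supset[\qb,q]$
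and $U_p\supset[\pb,p]$, so all elements of $H_+$ and $K_+$ are long, and both
(2) and (3) fail.

Finally, suppose that $gp\in\{q,\qb\}$ for some $g\in G$. Then $[\qb,q]$ is the
image under $g$ of a closed side of $p$, and $[\pb,p]$ is the image under
$g^{-1}$ of a closed side of $q$. By Proposition~\ref{Prop:side}, these
intervals lie in a fiber of $p$ and in a fiber of $q$, respectively. So all
elements of $H_+$ and $K_+$ are long, and (1) holds.
\end{proof}

\end{document}
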